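\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title[Ising Models on Inhomogeneous Random Graphs]{Scaling Limits for Ising Models on Inhomogeneous Random Graphs at All Sparsities and Temperatures}
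\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the quenched fluctuations of linear statistics in the Ising model on a graphon random graph, with no lower bound on the average degree. At high temperature we prove a central limit theorem (CLT) with the optimal rate $N^{-1/2}$, up to a threshold that we show to be sharp. For connected graphons we also treat the other two regimes. In the critical window, the Perron mode follows a quartic law, which is random when the degrees are bounded, and the other modes remain Gaussian. At low temperature, a CLT holds in each of the two phases, with an explicit covariance. The high-temperature result extends the recent functional limit theorems for this model, which required degrees of order at least $N^{1/3}$, together with their applications.
\end{abstract}
\maketitle

\section{Introduction}

On the complete graph, the Ising magnetization is Gaussian at high temperature, has a quartic limit law at the critical point, and is Gaussian within each phase at low temperature. A basic question is what becomes of this picture when the network is sparse, random and heterogeneous.

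For directed Erd\H{o}s--R\'enyi graphs with diverging degrees, Kabluchko, L\"owe and Schubert settled the high-temperature and critical cases \cite{KLS1,KLS2}. They treated low temperatures when the degrees grow fast enough \cite{KLS3}. Deb and Mukherjee \cite{DM} studied nearly regular graphs of large degree. Lee, Deb and Mukherjee \cite{LDM} obtained Berry--Esseen bounds for linear statistics, under a condition that here means degrees much larger than $\sqrt N$. A high-temperature CLT for a two-community model appears in \cite{BJS}. For bounded degrees, Giardin\`a, Giberti, van der Hofstad and Prioriello \cite{GGHP} proved a quenched CLT for the total magnetization in the uniqueness regime. Prodromidis and Sly \cite{PS} found the critical law on random regular graphs and on $G(N,d/N)$; in the second case it is random. At low temperature and zero field, the free energy and the local limit are known \cite{DeM,MMS,BD}, but we know of no CLT in the Erd\H{o}s--R\'enyi case with bounded degrees.

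Our starting point is the work of Bhowal, Chatterjee and Mukherjee \cite{BCM}. For a general graphon, they proved a quenched multivariate CLT with resolvent covariance, assuming high temperature and an average degree of order at least $N^{1/3}$. We remove the degree condition, obtain the optimal rate, and identify the limits at and beyond the critical point.

\subsection{Ising Models on Inhomogeneous Random Graphs}
Let $W:[0,1]^2\to[0,1]$ be symmetric, let $T$ be its integral operator on $L^2[0,1]$, and put $\lambda=\|T\|$. The graph $G$ on $[N]$ contains each pair $e=ij$, $i<j$, independently with probability $p_e=\theta_NW(i/N,j/N)$, where $\theta_N\in(0,1]$. Write $A_e$ for the edge indicator, $\sigma_e=\sigma_i\sigma_j$, and $d_N=N\theta_N$. Given $G$, the spins $\sigma\in\{-1,1\}^N$ have law
\[
\mu(\sigma)\propto\exp\Big(K_N\sum_eA_e\sigma_e\Big),\qquad K_N=\beta_N/d_N .
\]
For $\beta_N\equiv\beta$ this is the model of \cite{BCM}, since loops do not affect $\mu$. We study
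\[
\sigma_N(f)=N^{-1/2}\sum_{i}f_i\sigma_i,\qquad f_i=f(i/N),\qquad M=\sum_i\sigma_i .
\]

\begin{assumption}\label{ass}
$W$ and all test functions are Riemann integrable, $\lambda>0$, $\beta_N\to\beta\in(0,\infty)$, and $d_N\to d\in[0,\infty]$.
\end{assumption}

The convergence of $d_N$ can always be arranged along subsequences. Set $t_N=\tanh K_N\to t$ and
\[
b_N=d_Nt_N\longrightarrow b=d\tanh(\beta/d),
\]
where $b=\beta$ if $d=\infty$ and $b=0$ if $d=0$. If $b>0$, then $t<1$, and $t=0$ exactly when $d=\infty$. Let $B$ be the matrix with entries $B_{ij}=b_NW(i/N,j/N)/N$, so that $B_e=t_Np_e$. Its norm $\rho_N$ tends to $b\lambda$. We call $W$ \emph{connected} if there is no set $E$ with $0<|E|<1$ such that $W=0$ a.e.\ on $E\times E^c$.

\subsection{Summary of Results}
\begin{itemize}
\item \textit{High temperature, $b\lambda<1$.} The quenched CLT holds at every sparsity, with covariance operator $(I-bT)^{-1}$ and rate $N^{-1/2}$. It fails when $b\lambda\ge1$ (Theorem \ref{thm:high}). The functional limit theorems of \cite{BCM} extend to the same range (Corollary \ref{cor:func}).
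\item \textit{Critical temperature, $b\lambda=1$.} For connected $W$, we find the joint limit of the Perron mode and the transverse modes, both in the critical window and on its high-temperature side (Theorem \ref{thm:crit}).
\item \textit{Low temperature, $b\lambda>1$.} For connected $W$, a quenched multivariate CLT holds in each phase, for bounded as well as diverging degrees (Theorem \ref{thm:low}).
\end{itemize}
We do not treat sequences with $\rho_N\to1$ and $\sqrt N(\rho_N-1)\to+\infty$. They do not occur when $\beta_N\equiv\beta$, $d_N$ is constant or diverges, and $W$ is Lipschitz or constant on the cells of a finite grid. Indeed, in that case $\rho_N\le b\lambda+O(1/N)$.

The three proofs use different methods. At high temperature we bound the moments of random-cluster component sizes by a recursion in the spirit of Fisher's path bound \cite{Fisher} and of tree-graph inequalities \cite{AN}. At criticality we use small subgraph conditioning \cite{Janson}. The idea of adding path counts to the cycle counts is due to Prodromidis and Sly \cite{PS}; we use centered paths weighted by the Perron vector. At low temperature we use the GHS inequality, as in \cite{GGHP}. The main new step there is a bound on the susceptibility for external fields almost as small as $1/N$. We prove it by a cavity expansion in which the law of the graph is tilted by the response being estimated.

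\subsection{Notation}
Positive constants $c,C$ do not depend on $N$, and $N$ is taken large. We write $\P,\E$ for the randomness of $G$, $\av\cdot$ for Gibbs averages, and $(f,g)$ for the $L^2$ inner product. Vectors are identified with step functions, and $|\cdot|$ is their Euclidean norm. Let $\cP_k$ be the set of oriented self-avoiding paths $\gamma=(\gamma_0,\dots,\gamma_k)$ in the complete graph, and put $A_\gamma=\prod_{e\in\gamma}A_e$, $B_\gamma=\prod_{e\in\gamma}B_e$. For $S\subset[N]$, the graph $G^S$ is $G$ with all edges meeting $S$ deleted. A superscript $S$ on any quantity refers to $G^S$, and a superscript $\gamma$ refers to the vertex set of $\gamma$.

\subsection{Preliminaries}
For a graph $H$, let
\[
Z_h(H)=2^{-N}\sum_\sigma e^{hM}\prod_{e\in H}(1+t_N\sigma_e),\qquad Z=Z_0 .
\]
For $e\notin H$ we have $Z_h(H\cup e)/Z_h(H)=1+t_N\av{\sigma_e}_{H,h}$. Let $n(\omega)$ be the number of subgraphs of $\omega$ with all degrees even. The random-cluster measure on subgraphs $\omega\subset H$ is
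\begin{equation}\label{eq:FK}
\mathsf P_H(\omega)=Z(H)^{-1}t_N^{|\omega|}(1-t_N)^{|H\setminus\omega|}\,n(\omega);
\end{equation}
see \cite{GJ}. We write $\mathsf E_H$ for its expectation and $\cC_u$ for the cluster of $u$. We use the following standard facts about ferromagnets with nonnegative fields \cite{FV,Grimmett,GHS,Leb}.
\begin{itemize}
\item \textit{Edwards--Sokal.} Independent fair signs on the clusters of $\omega$ produce the zero-field Ising measure.
\item \textit{Griffiths.} Averages of products of spins are nonnegative, and are nondecreasing in all couplings and fields.
\item \textit{FKG.} Increasing functions of $\sigma$, or of $\omega$, are positively correlated. The measure $\mathsf P_H$ is stochastically increasing in $H$ and in $t_N$.
\item \textit{GHS.} $\Cov(\sigma_u,\sigma_v)$ is nonincreasing in the fields.
\item \textit{Lebowitz.} At zero field, $\av{\sigma_i\sigma_j\sigma_u\sigma_v}$ is at most the sum, over the three pairings, of the products of two-point functions.
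\end{itemize}

\section{Main Results}

\subsection{The Sharp High-Temperature CLT}
Let $d_{\rm K}$ denote Kolmogorov distance, and put $v_N(f)=N^{-1}\sum_{i,j}f_if_j[(I-B)^{-1}]_{ij}$.

\begin{thm}\label{thm:high}
Suppose $b\lambda<1$. For test functions $f^1,\dots,f^k$, the conditional law of $(\sigma_N(f^j))_{j\le k}$ given $G$ converges weakly in probability to $\cN_k(0,\Sigma)$, where
\[
\Sigma_{ij}=\big(f^i,(I-bT)^{-1}f^j\big).
\]
Moreover, if $\|f\|_2>0$, then
\begin{equation}\label{eq:BE}
\E\,d_{\rm K}\big(\mathcal L(\sigma_N(f)\mid G),\,\cN(0,v_N(f))\big)\le CN^{-1/2}.
\end{equation}
Conversely, if $b\lambda\ge1$, then $\sigma_N(1)$ is not tight.
\end{thm}

The rate is optimal, because $\sigma_N(1)$ lives on a lattice of span $2N^{-1/2}$. The corresponding rate on $\mathbb Z^d$ was recently obtained by another method in \cite{GP}.

\begin{cor}\label{cor:func}
Suppose $b\lambda<1$. In each case below, the conditional law given $G$ converges weakly in probability to the centered Gaussian law with covariance determined by $(I-bT)^{-1}$:
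\begin{enumerate}
\item the process $S_N(x)=\sigma_N(\one_{[0,x]})$ in $D[0,1]$;
\item the process $(\sigma_N(f))_{f\in\mathcal F}$ in $C(\mathcal F)$, where $\mathcal F$ is a set of absolutely continuous functions that is compact for the norm $|f(1)|+\|f'\|_1$;
\item the field $N^{-1/2}\sum_i\sigma_i\delta_{i/N}$ in the Neumann Sobolev space $H^{-s}(0,1)$, for $s>1/2$.
\end{enumerate}
\end{cor}

\subsection{The Critical Window}
Let $W$ be connected and $b\lambda=1$. By Perron--Frobenius theory, $\lambda$ is a simple eigenvalue of $T$, with a positive unit eigenfunction $\phi$. Choose $\varphi\ge0$ with $B\varphi=\rho_N\varphi$ and $|\varphi|^2=N$. The vectors $\varphi$ are uniformly bounded and converge to $\phi$ in $L^2$. Define
\[
\sigma_N^\perp(f)=N^{-1/2}\sum_i\Big(f_i-\frac{\varphi_i}N\sum_jf_j\varphi_j\Big)\sigma_i,\qquad f_\perp=f-(f,\phi)\phi .
\]
Fix $f^1,\dots,f^k$ and write $\sigma^\perp=(\sigma_N^\perp(f^j))_{j\le k}$. Let $\cN^\perp$ be the centered Gaussian law with covariances $(f^i_\perp,(I-bT)^{-1}f^j_\perp)$, the inverse being taken on $\phi^\perp$. Finally, put
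\[
\tau^2=2\sum_{j\ge1}t^j\big(\phi^2,(bT)^j\phi^2\big),\qquad
\mathsf q_a(\mathrm du)\propto\exp\Big\{\frac a2u^2-\Big(\frac1{12}\int\phi^4+\frac{\tau^2}8\Big)u^4\Big\}\dd u .
\]

\begin{thm}\label{thm:crit}
Let $W$ be connected, $b\lambda=1$, and $a_N=\sqrt N(\rho_N-1)$.
\begin{enumerate}
\item[(a)] If $a_N\to a\in\R$, the conditional law of $(N^{-3/4}\varphi\cdot\sigma,\ \sigma^\perp)$ given $G$ converges in distribution, as a random probability measure, to $\mathsf q_{a+Y}\otimes\cN^\perp$, where $Y\sim\cN(0,\tau^2)$.
\item[(b)] If $a_N\to-\infty$, the conditional law of $(\sqrt{(1-\rho_N)/N}\,\varphi\cdot\sigma,\ \sigma^\perp)$ given $G$ converges weakly in probability to $\cN(0,1)\otimes\cN^\perp$.
\end{enumerate}
\end{thm}

The limit in (a) is deterministic exactly when $d=\infty$.

\begin{example}[Rank-one graphons]
If $W(x,y)=g(x)g(y)$ with $g>0$, then $\phi=g/\|g\|_2$ and $\tau^2=\frac{2t}{1-t}(\int\phi^3)^2$. For $W\equiv1$ and fixed $d$, this gives $\tau^2=2/(d-1)$, which recovers the limit in \cite[Theorem 1.2]{PS}. For $W\equiv1$, $\beta_N\equiv1$ and $d_N\to\infty$, we have $a_N\sim-\sqrt N/(3d_N^2)$. This gives the transition at $d_N\asymp N^{1/4}$ found for the directed model in \cite{KLS2}.
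\end{example}

\begin{example}[Block models]
Take two equal blocks, with $W=p$ within blocks and $W=q>0$ between them. The critical point is $b(p+q)=2$. In the window, the magnetization has order $N^{3/4}$ and $\tau^2=2t/(1-t)$. The difference of the two block sums, divided by $\sqrt N$, is asymptotically independent of it and has limit $\cN(0,(p+q)/(2q))$.
\end{example}

\subsection{The CLT at Low Temperature}\label{sec:lowstate}
Let $W$ be connected and $b\lambda>1$. For $y\in[0,\infty]$, put
\[
\xi(y)=\artanh(t\tanh y),\qquad \vartheta(y)=\frac1{1+(1-t^2)\sinh^2y},
\]
so that $\xi'=t\vartheta$. Let $\mathcal M$ be the compact space of probability measures $\nu=\mathrm dx\,\nu_x(\mathrm dy)$ on $[0,1]\times[0,\infty]$. Call $\nu$ an \emph{$h$-fixed point} if the following holds for a.e.\ $x$.
\begin{itemize}
\item If $d<\infty$, then $\nu_x$ is the law of $h+\sum\xi(y)$, the sum running over a Poisson process of points $(z,y)$ with intensity $d\cdot W(x,z)\,\nu(\mathrm dz,\mathrm dy)$.
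\item If $d=\infty$, then $\nu_x$ is the point mass at $h+b\int W(x,z)\tanh y\,\nu(\mathrm dz,\mathrm dy)$.
\end{itemize}
We show that there is a unique $0$-fixed point $\nu^*$ not concentrated on $y=0$. Put $m^*(x)=\int\tanh y\,\nu_x^*(\mathrm dy)$. Given $x_0,\dots,x_k$, take independent $\mathsf u_a\sim\nu^*_{x_a}$ and define
\begin{equation}\label{eq:chain}
\mathsf y_k=\mathsf u_k,\qquad \mathsf y_a=\mathsf u_a+\xi(\mathsf y_{a+1})\quad(a<k).
\end{equation}
With $\mathcal K_k=b^k\prod_{a=1}^kW(x_{a-1},x_a)$, let
\begin{equation}\label{eq:V}
\cV(g,f)=\sum_{k\ge0}\int g(x_0)f(x_k)\,\mathcal K_k\,\E\Big[\sech^2(\mathsf y_0)\prod_{a=1}^k\vartheta(\mathsf y_a)\Big]\dd x_0\cdots\mathrm dx_k .
\end{equation}
This form is symmetric. For $t>0$, the quantity $t^k\sech^2(\mathsf y_0)\prod_a\vartheta(\mathsf y_a)$ is the covariance of the end spins of an Ising chain with fields $\mathsf u_a$. For $d=\infty$, we have $m^*=\tanh(\beta Tm^*)$, and \eqref{eq:V} is the Neumann series of
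\[
\big(g,(\mathsf D^{-1}-\beta T)^{-1}f\big),\qquad \mathsf D=\text{multiplication by }1-(m^*)^2 .
\]
Let $\mu_h\propto e^{hM}\mu$, and let $\hat m_i$ be the mean of $\sigma_i$ under $\mu_{h_*}$, where $h_*=N^{-3/5}$.

\begin{thm}\label{thm:low}
Let $W$ be connected and $b\lambda>1$. Then $\nu^*$ exists and is unique, $m^*>0$ a.e., and \eqref{eq:V} converges absolutely. In probability, $\mu(M>0)\to1/2$ and $N^{-1}\sum_if_i\hat m_i\to(f,m^*)$. Given $G$, the law of
\[
\Big(N^{-1/2}\sum_if^j_i(\sigma_i-\hat m_i)\Big)_{j\le k}
\]
under $\mu(\,\cdot\mid M>0)$ converges weakly in probability to the centered Gaussian law with covariances $\cV(f^i,f^j)$.
\end{thm}

The centering depends on $G$. The phase $M<0$ is obtained by flipping all spins.

\section{Applications}
Section 3 of \cite{BCM} proves a Gaussian-process limit for neural networks with Ising output signs, and a CLT for the H\'ajek estimator under Ising treatment assignment. Those proofs use three properties of $\mu$: spin-flip symmetry, the quenched CLT for $\sigma_N(1)$, and $\av{M^2}=O_P(N)$. Theorem \ref{thm:high} and Lemma \ref{lem:mom} supply the last two. Both results therefore hold at every sparsity when $b\lambda<1$, with their constant $q_\beta$ replaced by $(1,(I-bT)^{-1}1)$.

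\section{Proofs of the Main Results}

\subsection{Proof of Theorem \ref{thm:high}}
Assume $b\lambda<1$ and $\|f\|_\infty\le1$. Given $\omega$, the variable $\sigma_N(f)$ is a weighted sum of independent signs, with variance
\[
V_f=N^{-1}\sum_{u,v}f_uf_v\one\{u\leftrightarrow v\}.
\]
We first show that
\begin{equation}\label{eq:Vconc}
\E\,\mathsf E_G|V_f-v_N(f)|\le CN^{-1/2}.
\end{equation}

By FKG, the events $\{u\leftrightarrow v\}$ are positively correlated, so $\Var_{\mathsf P_G}V_f\le\Var_{\mathsf P_G}V_1$. The Edwards--Sokal coupling and the Lebowitz inequality give
\[
3N^2\mathsf E_GV_1^2-2\,\mathsf E_G\sum_u|\cC_u|^3=\av{M^4}\le3\av{M^2}^2=3N^2(\mathsf E_GV_1)^2 .
\]
Hence $\E\Var_{\mathsf P_G}V_f\le C/N$, by Lemma \ref{lem:mom}.

Next, add an edge $e=uv$ to a graph $H$. Every two-point function increases. By the Lebowitz inequality, their sum increases by
\[
\frac{t_N\Cov_H(M^2,\sigma_e)}{1+t_N\av{\sigma_e}_H}\le2t_N\,\mathsf E_H|\cC_u|\;\mathsf E_H|\cC_v| .
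\]
The Efron--Stein inequality and Lemma \ref{lem:mom} give $\Var(\mathsf E_GV_f)\le CN^{-2}\sum_ep_et_N^2\le C/N$. Finally, Lemma \ref{lem:mean} gives $\E\,\mathsf E_GV_f=v_N(f)+O(1/N)$. This proves \eqref{eq:Vconc}.

We have $v_N(f)\to(f,(I-bT)^{-1}f)$, which is positive if $\|f\|_2>0$. Apply the classical Berry--Esseen theorem conditionally on $\omega$, on the event $V_f\ge v_N(f)/2$, and use the trivial bound on its complement. The distance to $\cN(0,v_N(f))$ is then at most
\[
CN^{-3/2}\sum_u|\cC_u|^2+C|V_f-v_N(f)| .
\]
Averaging proves \eqref{eq:BE}. If $\|f\|_2=0$, then $\sigma_N(f)\to0$ by \eqref{eq:Vconc}. The multivariate statement follows from the Cram\'er--Wold device, applied to rational combinations along almost surely convergent subsequences.

Now let $b\lambda\ge1$. Lowering $\beta$ decreases $V_1$ stochastically and produces any value $b'\in(0,1/\lambda)$. At that value $V_1$ converges in probability to $(1,(I-b'T)^{-1}1)$. This tends to infinity as $b'\uparrow1/\lambda$, because $T$ has a nonnegative top eigenfunction. So $V_1\to\infty$ in probability at the original $\beta$. By the Paley--Zygmund inequality, $\sigma_N(1)^2\ge V_1/2$ with conditional probability at least $1/12$. Hence $\sigma_N(1)$ is not tight.\qed

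\subsection{Proof of Corollary \ref{cor:func}}
For $c\in\R^N$, the variance of $c\cdot\sigma$ given $\omega$ is at most $\sum_ic_i^2|\cC_i|$. Lemma \ref{lem:mom} therefore gives $\E\av{(c\cdot\sigma)^4}\le C|c|^4$. By Kolmogorov's criterion, the unconditional laws of the linear interpolation of $S_N$ are tight in $C[0,1]$. The same bound shows that the field has bounded second moment in $H^{-s'}$ for $1/2<s'<s$, and this space embeds compactly in $H^{-s}$.

Tightness of the mean measures implies tightness of the random conditional laws. Theorem \ref{thm:high} identifies every limit point, through countably many finite-dimensional marginals. This proves (1) and (3). Part (2) follows from (1) and the identity $\sigma_N(f)=f(1)S_N(1)-\int S_Nf'$, as in \cite{BCM}.\qed

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:pfcrit}
For a symmetric matrix $J$, write $Q_J(z)=\sum_{i<j}J_{ij}z_iz_j$. Define
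\[
B'=B-\frac{\rho_N}N\varphi\varphi^\top,\qquad w(\sigma)=e^{Q_{B'}(\sigma)},\qquad L(\sigma)=\prod_e\frac{1+t_NA_e\sigma_e}{1+B_e\sigma_e}.
\]
Then $\E L(\sigma)=1$, $B'\varphi=0$, and $\limsup\lambda_{\max}(B')<1$. Uniformly in $\sigma$, the product $\prod_e(1+B_e\sigma_e)$ is a constant times $\exp(Q_B(\sigma)+O(1/N))$. We may therefore replace $\mu$ by the measure proportional to $e^{Q_B}L$.

Given $\sigma$, draw $y\sim\cN(\rho_N\varphi\cdot\sigma/N,\rho_N/N)$. Write $y=\delta_Nu$, with $\delta_N=N^{-1/4}$ in case (a) and $\delta_N=(N(1-\rho_N))^{-1/2}$ in case (b). Since $N\delta_N^2\to\infty$, it suffices to find the limit of $(u,\sigma^\perp)$.

Let $\pi_y$ be the product measure with spin means $\tanh(y\varphi_i)$. The joint law of $(u,\sigma)$ is proportional to $e^{\Psi_N(u)}w(\sigma)L(\sigma)\,\pi_y(\mathrm d\sigma)\dd u$, where
\[
\Psi_N(u)=-\frac{Ny^2}{2\rho_N}+\sum_i\log\cosh(y\varphi_i)
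=\frac N2\Big(1-\frac1{\rho_N}\Big)y^2-\frac{y^4}{12}\sum_i\varphi_i^4+O(Ny^6).
\]
Locally uniformly, $\Psi_N\to\Psi$. Here $\Psi(u)=au^2/2-u^4\int\phi^4/12$ in case (a), and $\Psi(u)=-u^2/2$ in case (b). For bounded continuous $g$ and $F$, the conditional expectation of $g(u)F(\sigma^\perp)$ is $I_N(g,F)/I_N(1,1)$, where
\[
I_N(g,F)=\int g(u)\,e^{\Psi_N(u)}\,\pi_y[wF(\sigma^\perp)L]\dd u .
\]

\textit{Step 1: tails.} We claim that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_N\int_{|u|>R}e^{\Psi_N(u)}\pi_y[w]\dd u=0 .
\end{equation}
The vector $\tanh(y\varphi)-y\varphi$ has squared norm $O(Ny^6)$, and $B'\varphi=0$. So Lemma \ref{lem:quad} gives $\pi_y[w]\le Ce^{CNy^6}$. For a small fixed $\varepsilon$ and $|y|\le\varepsilon$, the integrand is thus at most $Ce^{Cu^2-cu^4}$ in case (a), and at most $Ce^{-u^2/2}$ in case (b).

It remains to show that $|y|>\varepsilon$ carries a vanishing fraction of the total integral. This follows if $\varphi\cdot\sigma=o_P(N)$ under the measure proportional to $e^{Q_B}$. We use conditional centering, as in \cite{Chat}. Put $r=B\sigma$ and $z=\sigma-\tanh r$. For $i\ne j$, conditioning on all spins except $\sigma_i$ shows that $z_iz_j$ has mean $O(1/N)$. Hence $|Bz|^2$ has bounded mean, and $|r|\le\rho_N|\tanh r|+O_P(1)$. Since $|r_i|\le b_N$, we obtain
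\[
c|r|^4/N\le|r|^2-|\tanh r|^2=o_P(N).
\]
So $\varphi\cdot\sigma=\varphi\cdot r/\rho_N=o_P(N)$, and \eqref{eq:tail} follows.

\textit{Step 2: the bulk.} For fixed $u$, we have $N^{1/4}y\to x(u)$, where $x(u)=u$ in case (a) and $x(u)=0$ in case (b). Apply Lemma \ref{lem:ssc} for each $u\in[-R,R]$ and integrate. This is legitimate because the $L^1$ errors are bounded on that interval. Let $N$, $n$, $\ell$ and $R$ tend to infinity in this order, and use \eqref{eq:tail} and Lemma \ref{lem:plant}. Jointly for finitely many pairs $(g,F)$, we get
\[
I_N(g,F)\xrightarrow{d}c_0\,\Xi\;\cN^\perp(F)\int g(u)\exp\Big\{\Psi(u)+\frac{x(u)^2Y}2-\frac{x(u)^4\tau^2}8\Big\}\dd u .
\]
Here $\Xi=\prod_{k\ge3}(1+t^k)^{X_k}e^{-\mathsf c_kt^k}$, with independent $X_k\sim\mathrm{Poisson}(\mathsf c_k)$ and $\mathsf c_k=d^k\tr(T^k)/(2k)$. If $t=0$, then $\Xi=1$. Since $\sum_k\mathsf c_kt^{2k}<\infty$, we have $0<\Xi<\infty$ a.s. So the factor $c_0\Xi$ cancels in the ratio. A countable convergence-determining family of products $gF$ completes the proof.\qed

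\subsection{Proof of Theorem \ref{thm:low}}
The statements about $\nu^*$, $m^*$, the series \eqref{eq:V} and the limit of $N^{-1}\sum f_i\hat m_i$ follow from Lemmas \ref{lem:fp} and \ref{lem:conv}. Put $\chi(h)=N^{-1}\Var_{\mu_h}M$.

\textit{Step 1: susceptibility in a weak field.} Let $h=h_N\to0$ with $Nh\to\infty$. Call a sequence $\alpha_N\ge1$ \emph{admissible at $h$} if
\[
\max_{|S|\le r}\E\chi^S(h)=O(\alpha_N)\qquad\text{for every fixed }r .
\]
By GHS, $1/h$ is admissible at $h$, and $h\chi(2h)\le N^{-1}(\av M_{2h}-\av M_h)$. Apply Lemma \ref{lem:resp}(i) to $G^S$, with $f=1$ and $\varepsilon=h$. It shows that if $\alpha_N$ is admissible at $h$, then $1+\alpha_N/(Nh)$ is admissible at $2h$. Two such steps, starting from $h/4$, show that
\begin{equation}\label{eq:susc}
1+N^{-2}h^{-3}\quad\text{is admissible at }h .
\end{equation}
This holds for every such sequence $h_N$. Hence, for any $L_N\to\infty$, the bound is uniform over $L_N/N\le h\le h_*$.

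\textit{Step 2: the CLT under $\mu_{h_*}$.} By \eqref{eq:susc}, the constant $1$ is admissible at $h_*$. For $f\ge0$, let $\ell_N$ be the logarithmic moment generating function of $N^{-1/2}\sum f_i(\sigma_i-\hat m_i)$ under $\mu_{h_*}$. Lemma \ref{lem:resp}(ii), with $\varepsilon=sN^{-1/2}$, gives $\ell_N'(s)\to s\cV(f,f)$ in probability for each $s>0$. Since $\ell_N'$ is monotone and $\ell_N'(0)=0$, we get $\ell_N(1)\to\cV(f,f)/2$.

So for nonnegative $f^1,\dots,f^k$, the joint Laplace transform converges in probability to the Gaussian one on the open positive orthant. Along subsequences, convexity makes this almost sure at all points of the orthant simultaneously. Tilting at an interior point then gives vague convergence to the Gaussian law, and hence weak convergence. For signed test functions, split into positive and negative parts.

\textit{Step 3: removing the field.} The measure $\frac12(\mu_{L/N}+\mu_{-L/N})$ has density proportional to $\cosh(LM/N)$ with respect to $\mu$. By Lemma \ref{lem:lln}, its total variation distance from $\mu$ tends to zero in probability for each fixed $L$. The same then holds for some $L_N\to\infty$ growing slowly enough. Next, $\|\partial_h\mu_h\|_{\rm TV}\le\sqrt{N\chi(h)}$, so \eqref{eq:susc} gives
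\[
\E\|\mu_{L_N/N}-\mu_{h_*}\|_{\rm TV}\le C\int_{L_N/N}^{h_*}\big(\sqrt N+N^{-1/2}h^{-3/2}\big)\dd h\le C\big(N^{-1/10}+L_N^{-1/2}\big).
\]
Thus $\mu$ is asymptotically equal to $\frac12(\mu_{h_*}+\mu_{-h_*})$ in total variation. Under $\mu_{h_*}$, we have $M/N\to\int m^*>0$. Therefore $\mu(M>0)\to1/2$ and $\|\mu(\cdot\mid M>0)-\mu_{h_*}\|_{\rm TV}\to0$ in probability. Step 2 completes the proof.\qed

\appendix
\section{Technical Results at High Temperature}
Here $b\lambda<1$. Fix $q\in(b\lambda,1)$. The rows of $B$ have Euclidean norm $O(N^{-1/2})$, so
\begin{equation}\label{eq:Bk}
(B^k)_{uv}\le Cq^k/N\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:path}
For every finite multigraph $H$ and every $F\ge0$,
\[
\mathsf E_H[\one\{u\leftrightarrow v\}F(\omega)]\le\sum_{\gamma:u\to v}t_N^{|\gamma|}\,\mathsf E_{H\setminus\gamma}F(\omega\cup\gamma).
\]
The sum is over self-avoiding paths in $H$, and $H\setminus\gamma$ is $H$ without the edges of $\gamma$.
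\end{lemma}
\begin{proof}
The case $u=v$ is trivial. If $u\ne v$ are connected in $\omega$, then $n(\omega)$ also counts the subgraphs of $\omega$ whose odd vertices are exactly $u$ and $v$. Each of these is an edge-disjoint union of a path from $u$ to $v$ and an even subgraph. Hence $\one\{u\leftrightarrow v\}n(\omega)\le\sum_{\gamma\subset\omega}n(\omega\setminus\gamma)$. Insert this in \eqref{eq:FK} and use $Z(H\setminus\gamma)\le Z(H)$.
\end{proof}

\begin{lemma}\label{lem:mom}
For every integer $r\ge0$, the quantity $\mathsf m_r=\max_u\E\,\mathsf E_G|\cC_u|^r$ is bounded in $N$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:path} with $F=|\cC_u|^{r-1}$ and sum over $v$. We have $|\cC_u(\omega\cup\gamma)|\le\sum_{x\in\gamma}|\cC_x(\omega)|$. The graph $G\setminus\gamma$ is independent of $A_\gamma$, and $\mathsf P_{G\setminus\gamma}$ is dominated by $\mathsf P_G$. By \eqref{eq:Bk},
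\[
\mathsf m_r\le C\sum_{k\ge0}q^k(k+1)^{r-1}\mathsf m_{r-1}.
\]
Since $\mathsf m_0=1$, induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:mean}
The numbers $[(I-B)^{-1}]_{uv}-\E\av{\sigma_u\sigma_v}$ are nonnegative, and their sum over $u,v$ is $O(1)$.
\end{lemma}
\begin{proof}
Nonnegativity is Lemma \ref{lem:path} with $F=1$. For a lower bound, expand $Z(G)\av{\sigma_u\sigma_v}$ over subgraphs with odd vertices $u,v$, and keep those in which the component of $u$ is a path. This gives
\[
\av{\sigma_u\sigma_v}\ge\sum_{\gamma:u\to v}A_\gamma t_N^{|\gamma|}\,Z(G^\gamma)/Z(G).
\]
We have $Z(G^\gamma)=Z(G^\gamma\cup\gamma)$. Restoring the other edges one at a time, Griffiths' inequality gives, when $\gamma\subset G$,
\[
Z(G^\gamma)/Z(G)\ge1-t_N\sum_eA_e\av{\sigma_e}_{G\setminus e},
\]
where $e\notin\gamma$ ranges over pairs that meet $\gamma$.

Let $\gamma\in\cP_k$ and $x\in\gamma$. Contracting $\gamma$ to one vertex increases correlations. So Lemma \ref{lem:path} and \eqref{eq:Bk} give $\sum_z\E\av{\sigma_x\sigma_z}_{G\cup\gamma}\le C(k+1)$. Consequently,
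\[
\E[Z(G^\gamma)/Z(G)\mid\gamma\subset G]\ge1-C(k+1)^2/N .
\]
The total loss is at most $C\sum_kq^k(k+1)^2$. Finally, by \eqref{eq:Bk}, walks of length $k$ with a repeated vertex have total $B$-weight at most $Ck^2q^k$, which is summable.
\end{proof}

\section{Technical Results at the Critical Temperature}
We keep the notation of Section \ref{sec:pfcrit}.

\begin{lemma}\label{lem:quad}
Let $J=J_N$ be symmetric, with entries $O(1/N)$ and $\limsup\lambda_{\max}(J)<1$. Let $z$ have independent centered coordinates, each confined to an interval of length $2$. Then, for all $r\in\R^N$,
\[
\E\exp\{\tfrac12(z+r)^\top J(z+r)\}\le Ce^{C|r|^2}.
\]
\end{lemma}
\begin{proof}
Choose $p>1$ and $s\in(0,1)$ with $p\lambda_{\max}(J)\le s$, and let $p'$ be the conjugate exponent. Write $J=J_1+J_2$, where $J_1$ is the spectral part with eigenvalues of modulus greater than a small $\varepsilon$. Since $\|J\|_F=O(1)$, the projection $P$ onto the range of $J_1$ has bounded rank. Gaussian linearization and Hoeffding's lemma give
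\[
\E e^{pz^\top J_1z/2}\le\E e^{s|Pz|^2/2}\le(1-s)^{-\operatorname{rank}(P)/2},\qquad \E e^{2p'z^\top Jr}\le e^{C|r|^2}.
\]
The mean of $z^\top J_2z=z^\top Jz-z^\top J_1z$ is bounded. The Hanson--Wright inequality \cite{RV} bounds the probability of a deviation of size $x$ from this mean by $2\exp(-c\min(x^2/\|J_2\|_F^2,\,x/\varepsilon))$, with $c$ absolute. So $\E e^{p'z^\top J_2z}\le C$ for small $\varepsilon$. Apply H\"older's inequality with exponents $p,2p',2p'$.
\end{proof}

For $t>0$, let $X_{N,k}$ be the number of $k$-cycles in $G$, and define
\[
Y_{N,\ell}=N^{-1/2}\sum_{k=1}^\ell t^k\sum_{\gamma\in\cP_k}\varphi_{\gamma_0}\varphi_{\gamma_k}\prod_{e\in\gamma}(A_e-p_e),\qquad
\tau_\ell^2=2\sum_{k=1}^\ell t^k(\phi^2,(bT)^k\phi^2).
\]
Let $\P_\sigma=L(\sigma)\P$. Below, $x_N\to x\in\R$ and $\pi=\pi_{x_NN^{-1/4}}$.

\begin{lemma}\label{lem:plant}
Let $t>0$. Under $\P$, the variables $X_{N,3},\dots,X_{N,\ell},Y_{N,\ell}$ converge jointly to independent variables with laws $\mathrm{Poisson}(\mathsf c_k)$ and $\cN(0,\tau_\ell^2)$. Under $\P_\sigma$ the same holds, in $\pi$-probability, with laws $\mathrm{Poisson}(\mathsf c_k(1+t^k))$ and $\cN(x^2\tau_\ell^2/2,\tau_\ell^2)$.
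\end{lemma}
\begin{proof}
Under both laws the edges are independent, with probabilities $O(1/N)$. Under $\P_\sigma$ these equal $p_e(1+t_N\sigma_e)+O(N^{-2})$.

Expand a joint cumulant of $r$ copies of $Y_{N,\ell}$ and some cycle counts as a sum over tuples of paths and cycles. Only tuples with connected union contribute. Unions with $v$ vertices and $m$ edges contribute $O(N^{v-m-r/2})$ in total. Here $v\le m+1$, and $v\le m$ if a cycle is present. So all mixed cumulants vanish in the limit, as do those of $Y_{N,\ell}$ of order at least three. For cycle counts alone, only tuples of identical cycles survive, and they give Poisson cumulants. It remains to find the means and the variance. We do this under $\P_\sigma$; the calculation under $\P$ is the same with the spin terms omitted.

Up to $o(1)$, the mean of $X_{N,k}$ is the sum over $k$-cycles of $\prod p_e(1+t\sigma_e)$. Up to $o(1)$, the variance of $Y_{N,\ell}$ is
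\[
\frac1N\sum_{\gamma,\gamma'}t^{|\gamma|+|\gamma'|}\varphi_{\gamma_0}\varphi_{\gamma_{|\gamma|}}\varphi_{\gamma'_0}\varphi_{\gamma'_{|\gamma'|}}\prod_{e\in\gamma\cap\gamma'}p_e(1+t\sigma_e)\prod_{e\in\gamma\triangle\gamma'}tp_e\sigma_e ,
\]
summed over pairs that share an edge and whose union is a tree. Both expressions change by $O(1/N)$ when one spin is flipped. So in $\pi$-probability they are within $o(1)$ of their averages over uniform spins. The first average tends to $\mathsf c_k(1+t^k)$. On a tree, the variables $\sigma_e$ are independent fair signs. Thus only $\gamma'=\gamma$ and its reversal contribute to the second average, which tends to $\tau_\ell^2$.

Finally, the spin products telescope along paths, so the mean of $Y_{N,\ell}$ is
\[
N^{-1/2}\sum_{k\le\ell}t^k\sum_{\gamma\in\cP_k}B_\gamma\,\varphi_{\gamma_0}\varphi_{\gamma_k}\sigma_{\gamma_0}\sigma_{\gamma_k}+o(1).
\]
The sum is a quadratic form in $\sigma$ with coefficients $O(N^{-3/2})$. Under $\pi$, it has variance $O(N^{-1/2})$ and its mean tends to $x^2\tau_\ell^2/2$.
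\end{proof}

The likelihood ratio of the two limit laws, evaluated at the observed statistics, is
\[
\Lambda_{N,\ell}(x)=\exp\Big(\frac{x^2Y_{N,\ell}}2-\frac{x^4\tau_\ell^2}8\Big)\prod_{k=3}^\ell(1+t^k)^{X_{N,k}}e^{-\mathsf c_kt^k}.
\]
For $t=0$, put $\Lambda_{N,\ell}=1$.

\begin{lemma}\label{lem:ssc}
There is a constant $c_0\in(0,\infty)$ such that, for every bounded continuous $F$,
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\limsup_{N\to\infty}\E\Big|\pi[wF(\sigma^\perp)L]-c_0\,\cN^\perp(F)\,(\Lambda_{N,\ell}(x_N)\wedge n)\Big|=0 .
\]
\end{lemma}
\begin{proof}
Let $\sigma,\sigma'$ be independent samples from $\pi$, and put $y=x_NN^{-1/4}$. By the Lindeberg CLT, the normalized linear statistics of $\sigma-y\varphi$, $\sigma'-y\varphi$ and $\sigma\sigma'$ converge jointly to three independent white noises. The third has drift $x^2\phi^2$.

All three vectors have independent bounded coordinates and mean vectors of bounded norm. For any such vector $z$, we have $\|Q_J(z)\|_{L^2}\le C\|J\|_F$. Finite-rank approximation of the kernels therefore extends the joint convergence to the quadratic forms. Also $Q_{B'}(\sigma)=Q_{B'}(\sigma-y\varphi)+o(1)$.

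Let $(\lambda_j,\phi_j)$ be an eigenbasis of $T$ with $\phi_1=\phi$, and let $\zeta_j,\zeta_j'$ be the independent standard Gaussian coordinates of the first and third noises. Then
\[
Q_{B'}(\sigma)\xrightarrow{d}\frac12\sum_{j\ge2}b\lambda_j(\zeta_j^2-1),\qquad
Q_B(\sigma\sigma')\xrightarrow{d}\frac12\sum_{j\ge1}b\lambda_j\big[(\zeta_j'+x^2(\phi_j,\phi^2))^2-1\big].
\]
Lemma \ref{lem:quad}, applied to $(1+\varepsilon)B'$ and $(1+\varepsilon)t_NB$, shows that $w$ and $e^{t_NQ_B(\sigma\sigma')}$ are uniformly integrable. Gaussian integration now gives $\pi[wF(\sigma^\perp)]\to c_0\,\cN^\perp(F)$, where $c_0=\prod_{j\ge2}e^{-b\lambda_j/2}(1-b\lambda_j)^{-1/2}$.

Next,
\begin{align*}
\E[L(\sigma)L(\sigma')]&=\prod_e\Big(1+\frac{(t_NB_e-B_e^2)\sigma_e\sigma_e'}{(1+B_e\sigma_e)(1+B_e\sigma'_e)}\Big)\\
&=\exp\Big\{t_NQ_B(\sigma\sigma')-\frac{t_N^2}2\sum_eB_e^2-\sum_eB_e^2\big(\sigma_e\sigma_e'+t_N\sigma_e+t_N\sigma_e'\big)+O(1/N)\Big\}.
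\end{align*}
The last sum is bounded and tends to zero in probability. Another Gaussian integration shows that the $\pi\otimes\pi$ average of this expression tends to $e^{\mathcal S}$, where
\[
\mathcal S=\sum_{k\ge3}\frac{(tb)^k\tr T^k}{2k}+\frac{x^4\tau^2}4 .
\]

Since $\E L=1$ and $w$ is uniformly integrable, it suffices to treat $\tilde w=(w\wedge n')F(\sigma^\perp)$ for fixed $n'$. Put $\tilde c=\lim\pi[\tilde w]$. By the asymptotic independence above, $\E(\pi[\tilde wL])^2\to\tilde c^{\,2}e^{\mathcal S}$. Let $\Lambda_\ell$ be the limit in law of $\Lambda_{N,\ell}(x_N)$ under $\P$. By Lemma \ref{lem:plant},
\[
\E\big[\pi[\tilde wL]\,(\Lambda_{N,\ell}(x_N)\wedge n)\big]\to\tilde c\,\E[\Lambda_\ell(\Lambda_\ell\wedge n)] .
\]
Hence
\[
\E\big(\pi[\tilde wL]-\tilde c\,(\Lambda_{N,\ell}(x_N)\wedge n)\big)^2\to\tilde c^{\,2}\big(e^{\mathcal S}-\E\Lambda_\ell^2+\E(\Lambda_\ell-n)_+^2\big).
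\]
For $t>0$, we have $\log\E\Lambda_\ell^2=\sum_{k=3}^\ell\mathsf c_kt^{2k}+x^4\tau_\ell^2/4\to\mathcal S$. For $t=0$, both sides are zero. The lemma follows.
\end{proof}

\section{Technical Results at Low Temperature}
Here $W$ is connected and $b>0$, so $t<1$ and $K_N$ is bounded. The rescaled step kernel $W_N$ of the edge probabilities enters only through two facts: $0\le W_N\le1$, and $W_N\to W$ in $L^1$. All the lemmas therefore apply also to $G^{S}$, for deterministic sets $S=S_N$ of bounded size. Passing to subsequences, we may assume that $W_N\to W$ a.e.

For a vector of nonnegative fields $\mathbf h=(h_i)$, write
\[
m_i=\av{\sigma_i}=\tanh y_i,\qquad \chi_u=\sum_v\Cov(\sigma_u,\sigma_v),\qquad\chi=N^{-1}\sum_u\chi_u .
\]
Let $\nu_N\in\mathcal M$ be the law of $(x,y_{\lceil Nx\rceil})$ for uniform $x$. Define $\xi_N,\vartheta_N$ as in Section \ref{sec:lowstate}, with $t_N$ in place of $t$. If all $h_i\ge h>0$, then GHS gives, on every graph,
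\begin{equation}\label{eq:GHS}
\chi_u\le1/h .
\end{equation}

\subsection{Cavity estimates}
Put $\mathrm{err}_i=y_i-h_i-\sum_uA_{iu}\xi_N(y_u^i)$.

\begin{lemma}\label{lem:cav}
We have
\[
\E\Big[|\mathrm{err}_i|+N^{-1}\sum_v|m_v-m_v^i|\ \Big|\ G^i\Big]\le C(1+\chi^i)/N .
\]
If one prescribed edge at $i$ is forced to be present, the bound holds with $\max_u\chi_u^i$ in place of $\chi^i$.
\end{lemma}
\begin{proof}
With products over the neighbors of $i$,
\[
y_i=h_i+\frac12\log\frac{\av{\prod_u(1+t_N\sigma_u)}^i}{\av{\prod_u(1-t_N\sigma_u)}^i}.
\]
Suppose $F$ depends on the spins in a set $U$ and changes by at most $2a$ under one flip. Then $a\sum_{v\in U}\sigma_v\pm F$ are increasing. So FKG gives $|\Cov(\sigma_u,F)|\le a\sum_{v\in U}\Cov(\sigma_u,\sigma_v)$, as in \cite{Newman}. Factor the two averages one spin at a time. Each average, and its factorized version, is at least $(1-t_N)^{\deg i}$. Therefore
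\[
|\mathrm{err}_i|\le t_N^2\,e^{2K_N\deg i}\sum_{u<v}A_{iu}A_{iv}\Cov^i(\sigma_u,\sigma_v).
\]
Fixing $\sigma_i=+1$ adds the field $K_N$ at each neighbor of $i$. So for $v\ne i$, the Griffiths and GHS inequalities give
\[
0\le m_v-m_v^i\le K_N\sum_uA_{iu}\Cov^i(\sigma_u,\sigma_v).
\]
Average over the edges at $i$, using $K_Np_e\le C/N$ and $\E e^{2K_N\deg i}\le C$.
\end{proof}

For a path $\gamma\in\cP_k$, let $y_{(a)}$ be the value of $y_{\gamma_a}$ in $G^{\{\gamma_0,\dots,\gamma_{a-1}\}}$. Suppose that $N\min_ih_i\to\infty$. Force one or two vertex-disjoint paths of fixed lengths to be present in $G$, and let $S$ be their vertex set. Then, conditionally on $G^S$ and uniformly in $G^S$,
\begin{equation}\label{eq:pathrec}
y_{(a)}=h_{\gamma_a}+\xi_N(y_{(a+1)})+\sum_{u\notin S}A_{\gamma_au}\xi_N(y_u^S)+o_{L^1}(1),
\end{equation}
where the second term is absent for $a=k$.

To see this, delete the vertices of each path in order. Each vertex has at most one forced edge when it is deleted. By Lemma \ref{lem:cav} and \eqref{eq:GHS}, each step has cavity error $o(1)$ and changes $N^{-1}\sum_vm_v$ by $o(1)$, in conditional mean. Since $\xi_N(y)$ is a $Ct_N$-Lipschitz function of $\tanh y$, we may replace the cavity fields by $y_u^S$. Unforced edges inside $S$ contribute $O(1/N)$ in mean.

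The sums in \eqref{eq:pathrec} are conditionally independent. For a.e.\ $x$ with $\gamma_a=\lceil Nx\rceil$, their conditional Laplace transforms at $\zeta>0$ are $\Gamma_\zeta(\nu_N^S,x)+o(1)$, uniformly in $G^S$. Here
\begin{equation}\label{eq:Gamma}
\Gamma_\zeta(\nu,x)=\exp\Big\{-\int W(x,z)\psi_\zeta(y)\,\nu(\mathrm dz,\mathrm dy)\Big\},\qquad
\psi_\zeta=\lim_Nd_N(1-e^{-\zeta\xi_N}).
\end{equation}
The limit defining $\psi_\zeta$ is uniform on $[0,\infty]$. It equals $d\cdot(1-e^{-\zeta\xi})$ if $d<\infty$, and $\zeta b\tanh$ if $d=\infty$. Because the first marginal of $\nu$ is fixed, $\Gamma_\zeta(\cdot,x)$ is continuous on $\mathcal M$. A measure $\nu$ is an $h$-fixed point exactly when $\nu_x$ has Laplace transform $e^{-\zeta h}\Gamma_\zeta(\nu,x)$ for a.e.\ $x$.

\subsection{Fixed points}
For a fixed point $\nu$, put $m(x)=\int\tanh y\,\nu_x(\mathrm dy)$. Define the chain \eqref{eq:chain} using $\nu$, and let
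\[
\mathsf s_k=\int\mathcal K_k\,\E\prod_{a=1}^k\vartheta(\mathsf y_a)\dd x_0\cdots\mathrm dx_k .
\]

\begin{lemma}\label{lem:fp}
\textup{(i)} There is at most one nonzero $0$-fixed point. It satisfies $m>0$ a.e.\ and $\sum_k\mathsf s_k<\infty$.

\textup{(ii)} If $b\lambda>1$ and $tb\lambda<1$, there is $c>0$ such that $(m,Tm)\ge c$ for all small $h>0$ and all $h$-fixed points.
\end{lemma}
\begin{proof}
(i) The kernel $W$ vanishes a.e.\ on $\{m=0\}\times\{m>0\}$, so connectedness gives $m>0$ a.e. Let $\bar\xi=\xi/t$, read as $\tanh$ if $t=0$. By strict concavity, $g(y)=\bar\xi(y)-y\vartheta(y)$ is positive for $y>0$.

If $t>0$, realize $\nu$ on the multitype Poisson branching tree, as a family of fields satisfying $y_v=\sum_{u\text{ child of }v}\xi(y_u)$. By the Mecke formula, the fields along a path from the root with prescribed types have the law \eqref{eq:chain}. Substitute $\xi(y)=tg(y)+t\vartheta(y)y$ repeatedly in the recursion at the root, and take expectations. This gives
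\begin{equation}\label{eq:ren}
\sum_{k\ge0}\int\mathcal K_{k+1}\,\E\Big[g(\mathsf y_{k+1})\prod_{a=1}^k\vartheta(\mathsf y_a)\Big]\dd x_0\cdots\mathrm dx_{k+1}\le\int y\dd\nu\le\beta .
\end{equation}
For $t=0$, the same inequality follows by iterating $y=bT[g(y)+\vartheta(y)y]$.

Extending the chain from length $k$ to length $k+1$ increases $\mathsf y_a$ by at most $t^{k-a}\xi(\infty)$. Also $-2\le(\log\vartheta)'\le0$. So the extension multiplies $\prod_{a=1}^k\vartheta(\mathsf y_a)$ by a factor in $[c,1]$, with $c$ independent of $k$.

Let $r_k(x_k)$ be the integral defining $\mathsf s_k$ with $x_k$ held fixed. Then $\int r_k=\mathsf s_k$ and $r_k\le b\,\mathsf s_{k-1}$. With $\bar g(x)=\int g\dd\nu_x$, inequality \eqref{eq:ren} gives $\sum_k(r_k,T\bar g)<\infty$. Since $T\bar g>0$ a.e., there is $\delta>0$ such that $\{T\bar g<\delta\}$ has measure at most $1/(2b)$. Hence
\[
\mathsf s_k\le\delta^{-1}(r_k,T\bar g)+\mathsf s_{k-1}/2,
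\]
and $\sum_k\mathsf s_k<\infty$.

For uniqueness, let $y^+$ be the decreasing limit of the recursion started from $+\infty$. Its law does not depend on $\nu$, and $y^+\ge y$. By concavity, $\xi(y^+)-\xi(y)\le t\vartheta(y)(y^+-y)$. Iterate this $k$ times and bound the last difference by $\xi(\infty)$. At the root, averaged over its type, we get $\E(y^+-y)\le\beta\,\mathsf s_k\to0$. For $t=0$, use $y^+-y\le bT[\vartheta(y)(y^+-y)]$ in the same way.

(ii) Let $u(x)$ and $v(x)$ be the first and second moments of $\nu_x$, which are bounded. We have $y-y^2\le\tanh y\le\bar\xi(y)\le\min(y,C\tanh y)$. Therefore
\[
u\ge bT(u-v),\qquad v\le u^2+tb\,Tv,\qquad m\le u\le h+CTm .
\]
Pairing the first two inequalities with the Perron eigenfunction $\phi$ gives
\[
(b\lambda-1)(\phi,u)\le b\lambda(\phi,v)\le\frac{b\lambda}{1-tb\lambda}\|u\|_\infty(\phi,u).
\]
Since $u\ge h>0$, this gives $\|u\|_\infty\ge c$. The third inequality then gives $\int m\ge c'$ for small $h$, and $C(m,Tm)\ge\int m(m-h)\ge c''$.
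\end{proof}

\subsection{Convergence under a change of measure}
Call functions $\Phi=\Phi_N(G)\ge0$ a \emph{stable density} if $\E\Phi=1$, $\Phi=O(N)$, and
\[
\max_{|S|\le r}\E\big|\Phi-\E[\Phi\mid G^S]\big|\to0\qquad\text{for every fixed }r .
\]
Put $\mathbb Q=\Phi\,\P$. For uniformly bounded $X$ and sets $S$ of bounded size,
\begin{equation}\label{eq:tilt}
\E_{\mathbb Q}X=\E_{\mathbb Q}\big[\E[X\mid G^S]\big]+o(1).
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose $N\min_ih_i\to\infty$ and $\max_i|h_i-h|\to0$ for a constant $h\ge0$. Under $\mathbb Q$, every subsequential limit in law of $\nu_N$ is almost surely an $h$-fixed point.
\end{lemma}
\begin{proof}
Put $\Delta(x)=\exp(-\zeta y_{\lceil Nx\rceil})-e^{-\zeta h}\Gamma_\zeta(\nu_N,x)$, and let $S=\{\lceil Nx\rceil,\lceil Nx'\rceil\}$. By Lemma \ref{lem:cav} and \eqref{eq:GHS}, we may replace $\nu_N$ by $\nu_N^S$ in $\Delta(x)$ and $\Delta(x')$. Now use \eqref{eq:pathrec} and \eqref{eq:Gamma} for two paths of length zero. For a.e.\ $(x,x')$ they give $\E[\Delta(x)\Delta(x')\mid G^S]\to0$, uniformly in $G^S$. By \eqref{eq:tilt}, $\int g\Delta\to0$ in $L^2(\mathbb Q)$ for every continuous $g$. This integral is a continuous function of $\nu_N$. Taking countably many $g$ and $\zeta$ proves the lemma.
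\end{proof}

Let $G_s$ be the graph with edge probabilities $sp_e$, $s\le1$, and keep the coupling $K_N$. This replaces $b$ by $sb$ and leaves $t$ unchanged. Put $F_N(s,h)=N^{-1}\E\log Z_h(G_s)$. Then $F_N\ge0$, $|F_N(s,h)-F_N(s,0)|\le h$, and
\begin{equation}\label{eq:dF}
\partial_sF_N(s,h)=N^{-1}\sum_ep_e\,\E\log\big(1+t_N\av{\sigma_e}_{G_s\setminus e,h}\big).
\end{equation}
By Griffiths' inequality, this is nondecreasing in $s$ and $h$. Restoring $e$ changes $\av{\sigma_e}$ by $O(1/N)$ in mean. If $Nh\to\infty$, then \eqref{eq:GHS} gives
\begin{equation}\label{eq:energy}
\partial_sF_N(s,h)=\E\,\mathcal E(\nu_N)+o(1),
\end{equation}
where $\nu_N$ refers to $G_s$ and
\[
\mathcal E(\nu)=\frac b2\iint W(x,x')\,\frac{\log(1+t\tanh y\tanh y')}t\,\nu(\mathrm dx,\mathrm dy)\,\nu(\mathrm dx',\mathrm dy').
\]
At $t=0$ the fraction is read as $\tanh y\tanh y'$. The functional $\mathcal E$ is continuous, and $\mathcal E(\nu)\ge b(m,Tm)/4$.

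From now on, assume $b\lambda>1$.

\begin{lemma}\label{lem:conv}
A nonzero $0$-fixed point $\nu^*$ exists. If $N\min_ih_i\to\infty$ and $\max_ih_i\to0$, then $\nu_N\to\nu^*$ in $\mathbb Q$-probability, for every stable density.
\end{lemma}
\begin{proof}
Choose $s<1$ with $sb\lambda>1$ and $tsb\lambda<1$. For small fixed $h>0$, Lemmas \ref{lem:limit} and \ref{lem:fp}(ii), together with \eqref{eq:energy}, give $\liminf\partial_sF_N(s,h)\ge c$. The constant does not depend on $h$. By convexity in $s$, we have $F_N(1,0)\ge(1-s)c-h-o(1)$. Taking $h$ small gives $F_N(1,0)\ge3c_1$ for some $c_1>0$.

Toggling one edge changes $\log Z$ by at most $t_N$. So the edge-exposure martingale has increments bounded by $1$ and predictable variance at most $\sum_ep_et_N^2=O(N)$. By Freedman's inequality \cite{Freedman}, $Z(G)\ge e^{2c_1N}$ with probability at least $1-e^{-cN}$.

On the other hand, configurations with $\sum_eB_e\sigma_e\le c_1N$ contribute at most $e^{c_1N}$ to $\E Z(G)$. By Markov's inequality, with probability at least $1-e^{-cN}$ they have $\mu$-measure at most $e^{-c_1N/2}$. On this event $\sum_eB_e\av{\sigma_e}\ge c_1N/2$ at zero field, and so $\av{M^2}\ge cN^2$. By Griffiths' inequality and \eqref{eq:GHS}, we get $N^{-1}\sum_im_i\ge c'$ in the field $\mathbf h$.

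Since $\Phi=O(N)$, this event has $\mathbb Q$-probability tending to one. So the limit points in Lemma \ref{lem:limit} are nonzero, and Lemma \ref{lem:fp}(i) completes the proof.
\end{proof}

Under the hypotheses of Lemma \ref{lem:conv}, combining it with \eqref{eq:pathrec}--\eqref{eq:tilt} gives the following.

\smallskip
\noindent\textbf{(P)} \emph{For a.e.\ $(x_0,\dots,x_k)$, put $\gamma_a=\lceil Nx_a\rceil$ and force $\gamma$ to be present. The conditional $\P$-law of $(y_{(a)})_{a\le k}$ given $G^\gamma$ converges weakly, in $\mathbb Q$-probability, to the law \eqref{eq:chain}. For two disjoint paths, the limits are independent.}

\subsection{Linear response}
Let $h,\varepsilon\to0$, with $Nh\to\infty$ and $N\varepsilon\ge1$. Fix test functions $f\ge0$ and $g$ with $|g|\le1$. Unprimed quantities refer to the constant field $h$, and primed ones to the fields $h+\varepsilon f_i$. Put
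\[
D_g=N^{-1}\sum_ig_i(m_i'-m_i),\qquad D=D_1\in[0,1].
\]

\begin{lemma}\label{lem:resp}
Let $\alpha_N$ be admissible at $h$.
\begin{enumerate}
\item[(i)] $\E D=O(\varepsilon+\alpha_N/N)$.
\item[(ii)] If $\alpha_N=o(N\varepsilon)$, then $D_g/\varepsilon\to\cV(g,f)$ in probability.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtract the cavity equations for the two fields, apply the mean value theorem, and iterate. For every fixed $k$, we obtain
\begin{equation}\label{eq:expand}
D_g=\varepsilon\sum_{j=0}^k\mathcal T_j+\mathrm{Rem}_k+\mathrm{Err}_k,
\end{equation}
where
\[
\mathcal T_j=\frac1N\sum_{\gamma\in\cP_j}A_\gamma t_N^j\,g_{\gamma_0}f_{\gamma_j}\sech^2(\tilde y_{(0)})\prod_{a=1}^j\vartheta_N(\tilde y_{(a)}),\qquad \tilde y_{(a)}\in[y_{(a)},y'_{(a)}].
\]
The term $\mathrm{Err}_k$ collects the cavity errors. An error at the end of a path $\gamma\in\cP_j$ has coefficient at most $A_\gamma t_N^j/N$ and is independent of $A_\gamma$. By GHS, $\chi'\le\chi$. So Lemma \ref{lem:cav} gives
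\begin{equation}\label{eq:stab}
\E|\mathrm{Err}_k|=O(\alpha_N/N),\qquad\max_{|S|\le r}\E|D-D^S|=O(\alpha_N/N),
\end{equation}
with constants depending on $k$ and $r$. Since $\vartheta_N$ is decreasing, the remainder satisfies
\[
|\mathrm{Rem}_k|\le\frac CN\sum_{\gamma\in\cP_k}A_\gamma t_N^k\prod_{a=1}^k\vartheta_N(y_{(a)})\sum_{u\notin\gamma}t_NA_{\gamma_ku}\big((m_u')^\gamma-m_u^\gamma\big),
\]
with $C$ independent of $k$. By Griffiths' inequality, the product is decreasing in $A_{\gamma_ku}$, while the last factor depends only on $G^\gamma$. Replacing $A_{\gamma_ku}$ by its mean therefore increases the expectation. Thus
\begin{equation}\label{eq:rem}
\E|\mathrm{Rem}_k|\le\frac CN\sum_{\gamma\in\cP_k}B_\gamma\,\E\Big[D^\gamma\,\E\Big[\prod_{a=1}^k\vartheta_N(y_{(a)})\ \Big|\ G^\gamma,\ \gamma\subset G\Big]\Big].
\end{equation}

(i) Suppose that $\E D/(\varepsilon+\alpha_N/N)\to\infty$ along a subsequence. By \eqref{eq:stab}, $\Phi=D/\E D$ is a stable density, and replacing $D^\gamma$ by $D$ in \eqref{eq:rem} costs $o(\E D)$. Property (P) and bounded convergence give
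\[
\E|\mathrm{Rem}_k|\le(C\mathsf s_k+o(1))\,\E D .
\]
By Lemma \ref{lem:fp}(i), we can fix $k$ with $C\mathsf s_k<1/2$. Since $\E|\mathcal T_j|=O(1)$, equation \eqref{eq:expand} with $g=1$ gives $\E D=O(\varepsilon+\alpha_N/N)$. This is a contradiction.

(ii) Now $\E D=O(\varepsilon)$, and $\Phi=(D+\varepsilon)/\E(D+\varepsilon)$ is a stable density. The same argument gives $\limsup\E|\mathrm{Rem}_k|/\varepsilon\le C\mathsf s_k$. Also $\E|\mathrm{Err}_k|=o(\varepsilon)$.

Apply (P) with $\Phi=1$ to both fields. The ordered variables $y_{(a)}\le y'_{(a)}$ have the same limit law, so $\tilde y_{(a)}-y_{(a)}\to0$ in probability. Hence $\E\mathcal T_j$ tends to the $j$th term of \eqref{eq:V}. In $\E\mathcal T_j^2$, disjoint pairs of paths factorize asymptotically, by (P). An intersecting pair has a connected union, so such pairs contribute $O(1/N)$ in total. Thus $\mathcal T_j$ converges in $L^2$ to the $j$th term of \eqref{eq:V}. That term is $O(\mathsf s_j)$, so we may let $k\to\infty$ in \eqref{eq:expand}.
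\end{proof}

\subsection{The law of large numbers at zero field}
The last lemma compares energies, following an idea of Montanari, Mossel and Sly \cite{MMS}.

\begin{lemma}\label{lem:lln}
Under the joint law of $G$ and $\sigma\sim\mu$, we have $|M|/N\to\int m^*$ in probability.
\end{lemma}
\begin{proof}
For $s$ close to $1$, let $\nu^{*,s}$ be the nonzero fixed point for $G_s$. By Lemma \ref{lem:conv} and Griffiths' inequality, its mean magnetization is nondecreasing in $s$. So every limit point as $s\uparrow1$ is a nonzero fixed point for $G$, and $\nu^{*,s}\to\nu^*$. By convexity and \eqref{eq:energy},
\[
\partial_sF_N(1,0)\ge\partial_sF_N(s,h_*)-\frac{2h_*}{1-s}\longrightarrow\mathcal E(\nu^{*,s}),\qquad \partial_sF_N(1,h_*)\longrightarrow\mathcal E(\nu^*).
\]
Letting $s\uparrow1$ shows that $\partial_sF_N(1,h_*)-\partial_sF_N(1,0)\to0$. The function $z\mapsto\log(1+t_Nz)$ has slope at least $t_N/2$ on $[0,1]$. So \eqref{eq:dF} and Griffiths' inequality give
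\begin{equation}\label{eq:en}
N^{-1}\sum_eB_e\,\E\big(\av{\sigma_e}_{h_*}-\av{\sigma_e}_0\big)\to0 .
\end{equation}

View $\sigma$ as a step function in the unit ball of $L^\infty[0,1]$, which is compact and metrizable in the weak-$*$ topology. Under $\mu_{h_*}$, it converges in probability to $m^*$, by Lemma \ref{lem:conv} and \eqref{eq:GHS}. Let $\bar\sigma$ be a subsequential limit in law under $\mu$. Since $\mu$ lies stochastically between $\mu_{-h_*}$ and $\mu_{h_*}$, we have $|\bar\sigma|\le m^*$ a.e., almost surely. Since $T$ is compact, \eqref{eq:en} gives $\E(\bar\sigma,T\bar\sigma)=(m^*,Tm^*)$.

Hence, almost surely, $\bar\sigma(x)\bar\sigma(z)=m^*(x)m^*(z)$ for a.e.\ $(x,z)$ with $W(x,z)>0$. Because $W$ is connected and $m^*>0$, this forces $\bar\sigma=m^*$ or $\bar\sigma=-m^*$.
\end{proof}

\end{document}
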